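\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,mathrsfs,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ht}{{\mathscr{H}}^2}
\newcommand{\Hp}{{\mathscr{H}}^p}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Zeros of functions in Hardy spaces of Dirichlet series]{Zeros of functions in Hardy spaces of Dirichlet series: unbounded sequences and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seip proved that a nontrivial function in the Dirichlet--Hardy space $\Ht$ can vanish on a bounded sequence $(\sigma_j+it_j)$ in the half-plane $\re s>1/2$ exactly when the Blaschke condition holds. We extend this theorem in two directions. First, boundedness is replaced by convergence of $\sum_j(\sigma_j-1/2)\omega(t_j)$ for a slowly growing weight $\omega$. If the zeta function has a zero-free half-plane $\re s>\theta$ with $\theta<1$, the weight $\log\log(|t|+3)$ is admissible, and it is optimal for the associated interpolation problem. Second, for $2<p<\infty$, the condition $\sum_j(\sigma_j-1/2)^\beta<\infty$ on a bounded sequence is shown to be sufficient for $\Hp$ if and only if $\beta<ye^{1-y}$, where $y=\log(p/2)/(p/2-1)$. In particular, the Blaschke condition is not sufficient for any $p>2$. It is not necessary for any $p<2$.
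\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the zeros of functions in the Dirichlet--Hardy spaces $\Hp$ of \cite{HLS,Ba}. Let $\pp$ always denote a prime. Let the $\chi(\pp)$ be independent random variables, uniformly distributed on the unit circle, and extend $\chi$ to a completely multiplicative function. For $1\le p<\infty$, the space $\Hp$ is the completion of the Dirichlet polynomials $F(s)=\sum_n a_nn^{-s}$ in the norm
\[ \|F\|_p=\Big(\E\Big|\sum_n a_n\chi(n)\Big|^p\Big)^{1/p}. \]
Its elements are analytic in $\C_{1/2}^+=\{\sigma+it:\ \sigma>1/2\}$. We call a sequence $S=(\sigma_j+it_j)$ in $\C_{1/2}^+$ a \emph{zero sequence} for $\Hp$ if some nontrivial function in $\Hp$ vanishes on it. Further zeros are allowed, and both vanishing and interpolation on $S$ are understood with multiplicities.

Seip \cite{S} proved that a bounded sequence is a zero sequence for $\Ht$ if and only if $\sum_j(\sigma_j-1/2)<\infty$. He also showed that on such a sequence every function in the classical Hardy space $H^2(\C_{1/2}^+)$ agrees with a function in $\Ht$. Our first theorem contains both existence statements and does not require $S$ to be bounded. Its strongest form uses the hypothesis
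\begin{equation}\tag{Z}
\zeta(s)\ne0\ \text{ for }\ \re s>\theta,\quad\text{for some }\theta<1 .
\end{equation}

\begin{theorem}\label{unb}
Let $\omega(t)=(\log(|t|+3))^a$ with $a>2/3$ or, if \textup{(Z)} holds, let $\omega(t)=\log\log(|t|+3)$. Every sequence $S=(\sigma_j+it_j)$ in $\C_{1/2}^+$ with
\[ \sum_j(\sigma_j-1/2)\,\omega(t_j)<\infty \]
is a zero sequence for $\Ht$. Moreover, each $f$ in $H^2(\C_{1/2}^+)$ agrees on $S$ with some $F$ in $\Ht$.
\end{theorem}

A proof of (Z) with $\theta=7/8$ is given in the recent preprint \cite{OAI}. We have not checked that proof and keep (Z) as a hypothesis; nothing else in this paper depends on it. We will see that the interpolation statement fails for every weight $o(\log\log|t|)$. For zero sequences we show that $\log\log|t|$ is optimal up to a factor $(\log\log\log|t|)^2$.

Seip left open whether his theorem extends to $\Hp$ for $p>2$, where the Blaschke condition is still necessary. Our main result says that it does not, and it identifies the exponent that takes over.

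\begin{theorem}\label{main}
Let $2<p<\infty$ and $\beta>0$, and put
\[ \beta_p=ye^{1-y},\qquad y=\frac{\log(p/2)}{p/2-1}. \]
All bounded sequences $(\sigma_j+it_j)$ in $\C_{1/2}^+$ with $\sum_j(\sigma_j-1/2)^\beta<\infty$ are zero sequences for $\Hp$ if and only if $\beta<\beta_p$.
\end{theorem}

We have $2/p<\beta_p<1$. The criterion of \cite[Section 4]{S} comes from embedding weighted Hilbert spaces in $\Hp$. Combined with a theorem of Carleson \cite{C}, it gives the exponent $2/p$ when $p$ is a power of $2$, and a smaller one otherwise. For $p=4$, for instance, it gives $1/2$, whereas the critical exponent is
\[ \beta_4=\frac{e\log 2}{2}=0.942\ldots \]
Theorem~\ref{main} may be contrasted with the recent result of Chen, Fang, Guo, Hou, Shao, and Zhou \cite{CF} that $\Hp$ embeds locally in $H^p(\C_{1/2}^+)$ for all $p>2$. Bergman-type analogues of Seip's theorem, and partial results for $p<2$, are due to Brevig \cite{Br}.

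Theorem~\ref{unb} is proved by duality in Section 2, and its sharpness is the subject of Section 3. In Section 4 we obtain the ``only if'' part of Theorem~\ref{main} from a random sequence. The ``if'' part is proved in Section 5, by a discretization on integers whose prime factors are evenly spread over all scales. In Section 6 we show that the Blaschke condition is not necessary when $p<2$, so that it describes the bounded zero sequences only when $p=2$.

Throughout, we write $z=s-1/2$, $\delta_j=\sigma_j-1/2$, and $z_j=\delta_j+it_j$. The letter $L$ denotes a power of $2$. We write $U\lesssim V$ for $U=O(V)$, and $U\asymp V$ if also $V\lesssim U$. Constants may depend on fixed data such as $p$, $\beta$, $\omega$, and $S$.

\section{Proof of Theorem~\ref{unb}}

We may assume that $a<1$. The arithmetic input is a standard consequence of zero-free regions.

\begin{lemma}\label{pnt}
There is a $c>0$ such that, for all large $L$,
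\[ \Big|\sum_{\xi_1\le\log\pp<\xi_2}\pp^{it-1}\log\pp-\int_{\xi_1}^{\xi_2}e^{it\xi}\,d\xi\Big|\lesssim\frac1L \]
whenever $L/2\le\xi_1<\xi_2\le2L$ and $\omega(t)\le cL$.
\end{lemma}

\begin{proof}
Let $e^{L/2}\le x\le e^{2L}$ and $X=\log(x+|t|)$. For the first weight put $\eta=X^{-a'}$ with $2/3<a'<a$, and for the second put $\eta=(1-\theta)/2$. By the Vinogradov--Korobov theorem \cite[Chapter VI]{T} or by (Z), respectively, $\zeta$ has no zeros with real part greater than $1-2\eta$ up to height $3(x+|t|)$. The partial fraction formula \cite[Theorem 9.6(A)]{T} then gives $\zeta'(s)/\zeta(s)+1/(s-1)=O(X^2)$ for $1-\eta\le\sigma\le2$, up to height $2(x+|t|)$. Perron's formula for $-\zeta'(s-it)/\zeta(s-it)$, truncated at a height between $x$ and $2x$ away from the pole, yields
\[ \sum_{\pp\le x}\pp^{it}\log\pp=\frac{x^{1+it}}{1+it}+O(x^{1-\eta}X^3). \]
In the first case $X\lesssim L^{1/a}$. In the second case $X\lesssim e^{cL}$, and we take $c<\eta/6$. Either way $x^{-\eta}X^3\lesssim L^{-2}$, and partial summation finishes the proof.
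\end{proof}

Put $\Delta=\sum_j\delta_j<\infty$. Let $\mathscr K$ be the linear span of the functions $\xi^le^{-\xi\overline{z_j}}$ on $[0,\infty)$, where $l\ge0$ is an integer smaller than the multiplicity of $z_j$. Note that $\mathscr K$ is invariant under the translations $g\mapsto g(x+\cdot)$.

\begin{lemma}\label{rep}
Every $g$ in $\mathscr K$ can be written as $g(\xi)=\int_\RR\psi(t)e^{it\xi}\,dt$ for $\xi\ge0$, where $\|\psi\|_1^2\le2\Delta\|g\|_2^2$ and, for all $T>0$,
\[ \Big(\int_{|t|>T}|\psi(t)|\,dt\Big)^2\lesssim\tau(T)\|g\|_2^2,\qquad \tau(T)=\frac1T+\sum_{|t_j|>T/2}\delta_j . \]
\end{lemma}

\begin{proof}
Put $b_j(z)=(z-z_j)/(z+\overline{z_j})$, so that $1-b_j(z)=2\delta_j/(z+\overline{z_j})$, and let $B=b_1\cdots b_J$. The terms of the sum $1-B=\sum_{j\le J}b_1\cdots b_{j-1}(1-b_j)$ are orthogonal on the imaginary axis, because $1-b_j$ is a multiple of the Szeg\H{o} kernel at $z_j$. Hence
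\begin{equation}\label{oneB}
\int_\RR|1-B(it)|^2\,dt=4\pi\sum_{j\le J}\delta_j .
\end{equation}
The Laplace transform $\tilde g$ of $g$ is rational and vanishes at infinity. If $J$ is large, then $\tilde g/B$ has no poles in $\re z\le0$, so it belongs to $H^2$ of the left half-plane. By Fourier inversion, the representation therefore holds with
\[ \psi(t)=\frac1{2\pi}\tilde g(it)\big(1-1/B(it)\big). \]
The first estimate follows from \eqref{oneB}, the Cauchy--Schwarz inequality, and Plancherel's identity. For the second, write $B=B_1B_2$, where $B_1$ contains the factors with $|t_j|\le T/2$. For $|t|>T$ we have
\[ |1-B(it)|\le 4\Delta/|t|+|1-B_2(it)|, \]
and we apply \eqref{oneB} to $B_2$.
\end{proof}

\begin{lemma}\label{samp}
For $g$ in $\mathscr K$ we have $\displaystyle\int_0^\infty|g(\xi)|^2\,d\xi\lesssim\sum_{n\ge1}\frac{|g(\log n)|^2}{n}$.
\end{lemma}

\begin{proof}
Set $I(x)=\int_x^\infty|g|^2$. Lemma~\ref{rep}, applied to $g(x+\cdot)$, gives $-I'(x)=|g(x)|^2\le2\Delta I(x)$. Thus $I(0)\le e^{2\Delta N}I(N)$, and it suffices to estimate $I(N)$ for one large power $N$ of $2$ that does not depend on $g$.

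For $L\ge N$, let $H=\sum_{m\le e^{L/2}}1/m\ge L/2$. Let $\nu_L$ be the measure that places the mass $(\log\pp)/(Hm\pp)$ at $\log(m\pp)$ for every pair $(m,\pp)$ with $m\le e^{L/2}$ and $L\le\log(m\pp)<2L$. Here $\pp\ge m$, so the product $n=m\pp$ determines the pair. Consequently $\nu_L(\{\log n\})\le4/n$. Define $T_L>0$ by $\omega(2T_L)=cL$. Applying Lemma~\ref{pnt} for each $m$, we get
\begin{equation}\label{nu}
\Big|\int e^{it\xi}\,d\nu_L(\xi)-\int_L^{2L}e^{it\xi}\,d\xi\Big|\lesssim\frac1L,\qquad|t|\le2T_L .
\end{equation}
In particular, $\nu_L$ has mass $O(L)$.

Now apply Lemma~\ref{rep} to $g(N+\cdot)$, and write $g=g_1+g_2$ on $[N,\infty)$, where $g_1$ is the part of the integral with $|t|\le T_L$. Then $|g_2|^2\lesssim\tau(T_L)I(N)$. Expanding $|g_1|^2$ and using \eqref{nu}, we also find that
\[ \Big|\int|g_1|^2\,d\nu_L-\int_L^{2L}|g_1|^2\,d\xi\Big|\lesssim\frac{I(N)}L. \]
It follows that
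\begin{equation}\label{block}
\int_L^{2L}|g|^2\,d\xi\le4\int|g|^2\,d\nu_L+C\Big(\frac1L+L\tau(T_L)\Big)I(N),
\end{equation}
with $C$ independent of $g$, $L$, and $N$. We have $T_L\ge L^2$ for large $L$. Since $\omega(4t)\lesssim\omega(t)$, the inequality $|t_j|>T_L/2$ implies $L\lesssim\omega(t_j)$. Therefore
\[ \sum_{L\ge N}\Big(\frac1L+L\tau(T_L)\Big)\lesssim\frac1N+\sum_{|t_j|>T_N/2}\delta_j\omega(t_j), \]
which tends to $0$ as $N\to\infty$. If $N$ is large, summation of \eqref{block} over $L$ thus gives $I(N)\le32\sum_n|g(\log n)|^2/n$.
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{unb}]
Write $f(1/2+z)=\int_0^\infty\varphi(\xi)e^{-z\xi}\,d\xi$ with $\varphi$ in $L^2(0,\infty)$. By Lemma~\ref{samp}, the map $(n^{-1/2}g(\log n))_n\mapsto\int g\overline\varphi$ is a well-defined bounded functional on a subspace of $\ell^2$. Hence there is a sequence $(a_n)$ in $\ell^2$ with
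\[ \sum_na_nn^{-1/2}\,\overline{g(\log n)}=\int_0^\infty\varphi(\xi)\overline{g(\xi)}\,d\xi,\qquad g\in\mathscr K. \]
For $g(\xi)=\xi^le^{-\xi\overline{z_j}}$, this says that $F(s)=\sum_na_nn^{-s}$ and $f$ have the same $l$th derivative at $1/2+z_j$. To obtain a nontrivial $F$ vanishing on $S$, we adjoin one new point to $S$ and interpolate $(1+z)^{-1}\prod_jb_j(z)$, the product being taken over the original sequence.
\end{proof}

\section{The size of the weight in Theorem~\ref{unb}}

\begin{theorem}\label{sharp}
Let $w$ be a nonnegative function on $\RR$, and consider the sequences $S$ in $\C_{1/2}^+$ with $\sum_j(\sigma_j-1/2)(1+w(t_j))<\infty$.
\begin{itemize}
\item[(i)] If $w(t)=o(\log\log t)$ as $t\to\infty$, then on one of these sequences some function in $H^2(\C_{1/2}^+)$ agrees with no function in $\Ht$.
\item[(ii)] If $w(t)=o\big(\log\log t/(\log\log\log t)^2\big)$ as $t\to\infty$, then one of these sequences is not a zero sequence for $\Ht$.
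\end{itemize}
\end{theorem}

The obstruction is Kronecker's theorem, which Maletzki \cite{M} used for a similar purpose in the space of bounded Dirichlet series. We need it in quantitative form, and obtain this by the classical kernel method.

\begin{lemma}\label{kron}
For all sufficiently small $\delta>0$, all $u\ge1$, and every completely multiplicative unimodular function $\chi$, there is a $t>0$ with $\log\log t\asymp u/\delta$ such that
\[ \Big|F(1/2+\delta+it)-\sum_na_n\chi(n)n^{-1/2-\delta}\Big|\lesssim e^{-u}\delta^{-1/2}\|F\|_2 \]
for all $F(s)=\sum_na_nn^{-s}$ in $\Ht$. The constants are absolute.
\end{lemma}

\begin{proof}
Put $x=e^{u/\delta}$, $H=\lceil x^4\rceil$, $T=\exp(x^6)$, and
\[ K(t)=\prod_{\pp\le x}\Big|\frac{\chi(\pp)+\pp^{-it}}2\Big|^{2H}. \]
The moduli of the coefficients of this trigonometric sum add up to $1$, and its constant term is at least $(2H+1)^{-x}$. Since $\prod_{\pp\le x}\pp\le4^x$, its nonzero frequencies have modulus at least $4^{-xH}$. The mean of $K$ over $[T,2T]$ is therefore at least $(2H+1)^{-x}/2>e^{-x^2/4}$. On the other hand, $K(t)\le e^{-x^2/4}$ as soon as $|\pp^{-it}-\chi(\pp)|>1/x$ for one $\pp\le x$. Hence there is a $t$ in $[T,2T]$ with $|\pp^{-it}-\chi(\pp)|\le1/x$ for all $\pp\le x$. For this $t$,
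\[ \sum_n\frac{|n^{-it}-\chi(n)|^2}{n^{1+2\delta}}\lesssim\frac{(\log x)^3}{x^2}+\frac{x^{-2\delta}}\delta\lesssim\frac{e^{-2u}}\delta, \]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) For each $k\ge1$, apply Lemma~\ref{kron} with $\chi=1$, $u=k$, and $\delta=\delta_k$ so small that the resulting $t_k$ satisfies $\delta_k(1+w(0)+w(t_k))\le2^{-k}$. Let $S$ consist of the points $1/2+\delta_k$ and $1/2+\delta_k+it_k$. If interpolation were always possible, then by the closed graph theorem it would be possible with $\|F\|_2\lesssim\|f\|_{H^2}$. The functions $f_k=\sqrt{\delta_k}/(z+\delta_k)$ have bounded norms, and the values of $f_k$ at the $k$th pair of points differ by at least a constant times $\delta_k^{-1/2}$. This contradicts Lemma~\ref{kron} for large $k$.

(ii) Fix an integer $r\ge2$ and a rational number $\tau$. Let $\Omega_r(n)$ be the number of prime factors of $n$ exceeding $r$, counted with multiplicity. For small $\delta$, put $M=\lceil4\log_2(1/\delta)\rceil$. For $0\le l<M$, let $\chi_l(\pp)=\pp^{-i\tau}$ if $\pp\le r$ and $\chi_l(\pp)=e^{2\pi il/M}$ if $\pp>r$. Lemma~\ref{kron} with $u=\log(1/\delta)$ gives $M$ points $1/2+\delta+it_l$. By the assumption on $w$,
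\begin{equation}\label{mass}
\sum_{l}\delta(1+w(t_l))\to0\quad\text{as }\delta\to0 .
\end{equation}
Suppose that $\|F\|_2\le1$ and that $F$ vanishes at these points. Averaging over $l$, we obtain
\[ \sum_{M\mid\Omega_r(n)}a_n\chi_0(n)n^{-1/2-\delta}=O(\sqrt\delta). \]
The terms with $\Omega_r(n)\ge M$ contribute at most
\[ \Big(2^{-M}\sum_n2^{\Omega_r(n)}n^{-1-2\delta}\Big)^{1/2}\lesssim(\delta^4\delta^{-2})^{1/2}=\delta. \]
So the series $F_r(s)=\sum_{\Omega_r(n)=0}a_nn^{-s}$, which converges absolutely for $\sigma>0$, satisfies $F_r(1/2+\delta+i\tau)=O(\sqrt\delta)$.

Now list the pairs $(r,\tau)$ so that each occurs infinitely often. At the $k$th step choose $\delta$ so that the sum in \eqref{mass} is at most $2^{-k}$, and let $S$ consist of all the points obtained. If $F$ vanishes on $S$, then $F_r(1/2+i\tau)=0$ for all $r$ and $\tau$. Thus every $F_r$ is zero, and so is $F$.
\end{proof}

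\section{Sets of uniqueness for $\Hp$}

In this section and the next, $2<p<\infty$ and $y$ is as in Theorem~\ref{main}. We set
\[ q=p/2,\qquad\gamma=e^{1-qy},\qquad\kappa(x)=x-x\log x. \]
Since $y<1<qy$ and $q\gamma=e^{1-y}$, we have
\begin{equation}\label{gamma}
\gamma<1<q\gamma<e\qquad\text{and}\qquad\kappa(\gamma)=\kappa(q\gamma)=\beta_p .
\end{equation}

We split point evaluation according to the number of prime factors, and estimate one part in $\Ht$ and the other in $\Hp$. Different norms of homogeneous parts were compared in a related way by Bondarenko and Seip \cite{BS}. We use the inequality of Cole and Gamelin \cite{CG}: if $F(s)=\sum_na_nn^{-s}$ is a Dirichlet polynomial and $\rho$ is completely multiplicative with $|\rho(\pp)|<1$ for all $\pp$, then
\begin{equation}\label{cg}
\Big|\sum_na_n\rho(n)\Big|^p\le\|F\|_p^p\prod_\pp(1-|\rho(\pp)|^2)^{-1}.
\end{equation}
As in Section 3, $\Omega_2(n)$ counts the odd prime factors of $n$ with multiplicity.

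\begin{lemma}\label{split}
There is a $c>0$ with the following property. For small $\delta>0$, put $\ell=\log(1/\delta)$ and $A=\delta^{-\beta_p}\ell^{-c}$. Then there is an integer $K$ such that
\[ \sum_{\Omega_2(n)\le K}n^{-1-2\delta}\lesssim A\qquad\text{and}\qquad\Big|\sum_{\Omega_2(n)>K}a_nn^{-s}\Big|^p\lesssim A\|F\|_p^p \]
for all $F(s)=\sum_na_nn^{-s}$ in $\Hp$ and all $s$ with $\re s=1/2+\delta$.
\end{lemma}

\begin{proof}
Recall that $\sum_\pp\pp^{-1-2\delta}=\ell+O(1)$. For $|w|=\gamma$, the Euler product gives
\[ \Big|\sum_nw^{\Omega_2(n)}n^{-1-2\delta}\Big|\lesssim e^{\ell\re w}. \]
By Cauchy's formula, the coefficient of $w^k$ is $O(\gamma^{-k}e^{\gamma\ell}\ell^{-1/2})$. Write $K=\gamma\ell+h$. Summing over $k\le K$ and using \eqref{gamma}, we find that the first expression in the lemma is $O(\delta^{-\beta_p}\gamma^{-h}\ell^{-1/2})$.

For the second expression we may assume that $F$ is a polynomial. We apply \eqref{cg} with $\rho(2)=2^{-s}$ and $\rho(\pp)=w\pp^{-s}$ for odd $\pp$, where $|w|^2=q\gamma<3$. This gives
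\[ \Big|\sum_nw^{\Omega_2(n)}a_nn^{-s}\Big|\lesssim e^{q\gamma\ell/p}\|F\|_p. \]
The coefficient of $w^k$ is therefore $O((q\gamma)^{-k/2}e^{q\gamma\ell/p}\|F\|_p)$. Summing over $k>K$, we bound the second expression by a constant times
\[ (q\gamma)^{-qK}e^{q\gamma\ell}\|F\|_p^p=\delta^{-\beta_p}(q\gamma)^{-qh}\|F\|_p^p. \]
It remains to choose $K$ so that $\gamma^{-h}\asymp\ell^{1/4}$.
\end{proof}

\begin{lemma}\label{random}
Given $\varepsilon>0$, for every sufficiently small $\delta$ there are points $s_1,\dots,s_M$ on the segment $1/2+\delta+i[0,1]$ such that $M\delta^{\beta_p}\le\varepsilon$ and
\[ \int_0^1|F(1/2+\delta+it)|\,dt\le\varepsilon\|F\|_p \]
for every $F$ in $\Hp$ that vanishes at these points.
\end{lemma}

\begin{proof}
Take $M=\lceil\delta^{-\beta_p}\ell^{-c/2}\rceil$, so that $M\delta^{\beta_p}\to0$ and $A/M\to0$ as $\delta\to0$. Let $\epsilon_1,\dots,\epsilon_M$ be independent random signs. We claim that, for any points $s_j$ on the segment,
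\begin{equation}\label{rad}
\E\sup_{\|F\|_p\le1}\Big|\sum_j\epsilon_jF(s_j)\Big|\lesssim(MA)^{1/2}+M^{1/p'}A^{1/p},
\end{equation}
where $1/p+1/p'=1$. Since $\|F\|_2\le\|F\|_p$, the terms of $F$ with $\Omega_2(n)\le K$ contribute at most
\[ \Big(\sum_{\Omega_2(n)\le K}\E\Big|\sum_j\epsilon_jn^{-s_j}\Big|^2\Big)^{1/2}\lesssim(MA)^{1/2}. \]
By Lemma~\ref{split} and the Hahn--Banach theorem, evaluation of the remaining terms at $s_j$ is represented by a function $g_j$ of $\chi$ with $\|g_j\|_{L^{p'}}\lesssim A^{1/p}$. As $p'<2$,
\[ \E\Big\|\sum_j\epsilon_jg_j\Big\|_{L^{p'}}^{p'}\le\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^{p'}}^{p'}\le\sum_j\|g_j\|_{L^{p'}}^{p'}\lesssim MA^{p'/p}. \]
This proves \eqref{rad}.

Now choose the $s_j$ independently and uniformly on the segment, and put
\[ D=\sup_{\|F\|_p\le1}\Big|\int_0^1|\re F(1/2+\delta+it)|\,dt-\frac1M\sum_j|\re F(s_j)|\Big|. \]
The usual symmetrization with an independent copy of $(s_j)$ gives
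\[ \E D\le\frac2M\,\E\sup_{\|F\|_p\le1}\Big|\sum_j\epsilon_j|\re F(s_j)|\Big|. \]
The contraction principle \cite[Theorem 4.12]{LT} shows that
\[ \E\sup_{x}\Big|\sum_j\epsilon_j|x_j|\Big|\le2\,\E\sup_{x}\Big|\sum_j\epsilon_jx_j\Big| \]
when $x$ ranges over a bounded subset of $\RR^M$. Hence \eqref{rad} implies $\E D\lesssim(A/M)^{1/2}+(A/M)^{1/p}$. For small $\delta$ we can therefore fix points for which $D\le\varepsilon/2$. We apply this inequality to $F$ and to $iF$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{main}]
Apply Lemma~\ref{random} with $\varepsilon=2^{-k}$ and $\delta=\delta^{(k)}\to0$, and let $S$ consist of all the points obtained. Then $S$ is bounded and $\sum_j(\sigma_j-1/2)^\beta<\infty$ for every $\beta\ge\beta_p$. If $F$ in $\Hp$ vanishes on $S$, then
\[ \int_0^1|F(1/2+\delta^{(k)}+it)|\,dt\to0. \]
Since $F$ is in $\Ht$, the function $F(s)/s$ belongs to $H^2(\C_{1/2}^+)$ by \cite{HLS}. Its boundary values vanish on an interval, and so $F=0$.
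\end{proof}

\section{Zeros of functions in $\Hp$}

We fix $0<\beta<\beta'<\beta_p$ and a bounded sequence $S$ with $\sum_j\delta_j^\beta<\infty$. From \cite{S} we borrow the plan of discretizing a Laplace transform at high frequencies and correcting the error by iteration. The discretization is different, and a multiplication replaces the $\overline\partial$ equation.

We begin with a product of the kind introduced by Shapiro and Shields \cite{SS}:
\[ G(z)=\prod_j(1-w_j(z)),\qquad w_j(z)=\Big(\frac{2\delta_j}{z+\overline{z_j}}\Big)^\beta,\qquad\re z>0. \]
It converges locally uniformly, and its zeros are exactly the points $z_j$.

\begin{lemma}\label{G}
We have $|G|\le1$ and $|1-G(z)|\lesssim(1+|z|)^{-\beta}$. For every interval $J$ and $0<x\le|J|$,
\[ \int_J|G'(x+it)|\,dt\lesssim(|J|/x)^\beta . \]
\end{lemma}

\begin{proof}
Write $2\delta_j/(z+\overline{z_j})=re^{i\phi}$, where $|\phi|<\pi/2$ and $r\le2\cos\phi$. By concavity of $\log\cos$, we have $r^\beta\le2^\beta\cos\beta\phi$. Hence
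\[ |1-w_j|^2=1-r^\beta(2\cos\beta\phi-r^\beta)\le1-2c|w_j|,\qquad 2c=(2-2^\beta)\cos(\beta\pi/2). \]
Thus $|1-w_j|\le e^{-c|w_j|}$, and also $|w_j|\le2$. With $U=\sum_j|w_j|$ we get $|G|\le1$ and $|1-G|\le\min(2,U)$, which gives the first two assertions because $S$ is bounded. We also get
\[ |G'(z)|\lesssim e^{-cU(z)}\sum_j\frac{|w_j(z)|}{|z+\overline{z_j}|}. \]
Let $t_0$ be the midpoint of $J$, and let $z=x+it$ with $t$ in $J$. If $|z_j-it_0|>|J|$, then $|z+\overline{z_j}|\ge|J|/2$. These indices contribute $O(1)$ to the integral, since $Ue^{-cU}$ is bounded. For the other indices, $|z+\overline{z_j}|\le3|J|$. If $V$ is the sum of $(\delta_j/|J|)^\beta$ over them, it follows that $U(z)\ge V/2$. Since
\[ \int_\RR\frac{|w_j(z)|}{|z+\overline{z_j}|}\,dt\lesssim(\delta_j/x)^\beta, \]
their contribution is $\lesssim Ve^{-cV/2}(|J|/x)^\beta\lesssim(|J|/x)^\beta$.
\end{proof}

Next we construct the polynomials used in the discretization. For a positive integer $k$, put
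\[ \lambda=k/\gamma,\qquad u=e^{-\lambda\beta'},\qquad v=e^{-\lambda\beta},\qquad C_q=2^{q(q+1)}. \]
By Stirling's formula, $\Gamma(k\alpha+1)\lambda^{-k\alpha}=\exp(-\lambda\kappa(\alpha\gamma)+O(\log\lambda))$ for fixed $\alpha>0$. In view of \eqref{gamma}, we may fix $k$ so large that
\begin{equation}\label{k}
\Gamma(k\alpha+1)\lambda^{-k\alpha}<u\quad\text{for }\alpha\in\{1,q\},\qquad\text{and}\qquad 2C_qu^{q-1}\le v^{q-1}.
\end{equation}
For large integers $b$, let $P_b$ be the set of primes with $e^{\lambda b}<\log\pp\le e^{\lambda(b+1)}$, and set
\[ \lambda_b=\sum_{\pp\in P_b}\frac1\pp,\qquad Y_b(t)=\sum_{\pp\in P_b}\chi(\pp)\pp^{-1/2+it},\qquad W_b(t)=\Big|\frac{Y_b(t)}{\lambda_b}\Big|^{2k}. \]
The processes $W_b$ are independent of each other, and the law of $W_b(t)$ does not depend on $t$.

\begin{lemma}\label{clt}
There are $b_0$ and $D\ge1$ such that, for $b\ge b_0$, we have $\E W_b(t)\le u$, $\E W_b(t)^q\le u$, and
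\begin{equation}\label{indep}
\E\Big[W_b(t)\prod_{l=1}^dW_b(\tau_l)\Big]\le u\,\E\prod_{l=1}^dW_b(\tau_l)+u^{d+1}
\end{equation}
whenever $1\le d\le q$ and $De^{-\lambda b}\le|t-\tau_l|\le1$ for all $l$.
\end{lemma}

\begin{proof}
By the prime number theorem, as $b\to\infty$,
\begin{equation}\label{cov}
\E\,Y_b(t)\overline{Y_b(\tau)}=\int_{e^{\lambda b}}^{e^{\lambda(b+1)}}e^{i(t-\tau)\xi}\,\frac{d\xi}\xi+o(1)
\end{equation}
uniformly for $|t-\tau|\le1$. In particular, $\lambda_b\to\lambda$. Moreover, $\E\,Y_b(t)Y_b(\tau)=0$, the terms of $Y_b$ tend uniformly to $0$, and each moment of $Y_b(t)$ is bounded by Khinchin's inequality. Consider any sequence of choices of $b\to\infty$ and $t,\tau_1,\dots,\tau_d$ along which the covariances converge. By the central limit theorem, $(Y_b(t),Y_b(\tau_1),\dots,Y_b(\tau_d))$ converges, in law and with all moments, to a circularly symmetric complex Gaussian vector.

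It follows that $\E W_b(t)^\alpha\to\Gamma(k\alpha+1)\lambda^{-k\alpha}$, so \eqref{k} gives the first two bounds. If no $b_0$ and $D$ gave \eqref{indep}, it would fail along a sequence as above with $d$ fixed and $e^{\lambda b}|t-\tau_l|\to\infty$ for all $l$. The integral in \eqref{cov} is $O(e^{-\lambda b}/|t-\tau|)$, so the first coordinate of the limit would be independent of the others. Then
\[ \E\Big[W_b(t)\prod_lW_b(\tau_l)\Big]-\E W_b(t)\,\E\prod_lW_b(\tau_l)\to0, \]
although this difference exceeds $u^{d+1}$ for large $b$. This is a contradiction.
\end{proof}

For large $L$, let $b(L)\ge b_0$ be the largest integer $b$ with $8ke^{\lambda(b+1)}\le L$. Thus $e^{\lambda b(L)}\asymp L$. Put $\Pi_b=W_{b_0}\cdots W_b$ and $\Pi_{b_0-1}=1$. The next lemma is the central estimate. Its proof iterates an inequality of Rosenthal type \cite{R}, much as in the theory of multiplicative cascades \cite{KP}.

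\begin{lemma}\label{cascade}
Let $\mu$ be a positive measure on an interval of length $1$ such that $\mu(J)\le(L|J|)^\beta$ for all intervals $J$ with $|J|\ge1/L$. Then
\[ \E\Big(\int\Pi_{b(L)}\,d\mu\Big)^q\lesssim L^{\beta-\beta'}. \]
\end{lemma}

\begin{proof}
Let $J_b(t)$ be the interval with center $t$ and radius $De^{-\lambda b}$. We first show that for $b\ge b_0$ and any finite positive measure $\nu$ on an interval of length $1$, with total mass $|\nu|$,
\begin{equation}\label{ros}
\E\Big(\int W_b\,d\nu\Big)^q\le C_q\Big(u^q|\nu|^q+u\int\nu(J_b(t))^{q-1}\,d\nu(t)\Big).
\end{equation}
Put $Z=\int W_b\,d\nu$ and $V=(\E Z^q)^{1/q}$. We may assume that $V>2^{q+1}u|\nu|$. Write $Z=Z_t'+Z_t''$, where $Z_t'$ is the integral over $J_b(t)$. The inequalities of H\"older and Minkowski give
\[ \E[W_b(t)(Z_t')^{q-1}]\le u\,\nu(J_b(t))^{q-1}. \]
For integers $0\le d\le q$, Lemma~\ref{clt} gives
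\[ \E[W_b(t)(Z_t'')^d]\le u\,\E Z^d+u^{d+1}|\nu|^d\le2uV^d. \]
By H\"older's inequality, the bound $2uV^d$ extends to all real $d$ in $[0,\lfloor q\rfloor]$, and in particular to $d=q-1$. Therefore
\[ V^q=\int\E[W_b(t)Z^{q-1}]\,d\nu(t)\le2^{q-1}u\int\nu(J_b(t))^{q-1}\,d\nu(t)+2^qu|\nu|V^{q-1}. \]
The last term is at most $V^q/2$, and \eqref{ros} follows.

Now let $e_b=\E(\int\Pi_b\,d\mu)^q$. For $b_0\le b\le b(L)$, we condition on the earlier blocks and apply \eqref{ros} to $d\nu=\Pi_{b-1}\,d\mu$. We have $\E\,\Pi_{b-1}(t)^q\le u^{b-b_0}$ and $\mu(J_b(t))\lesssim L^\beta v^b$. Another use of the inequalities of H\"older and Minkowski therefore gives
\[ \E\Big[\Pi_{b-1}(t)\Big(\int_{J_b(t)}\Pi_{b-1}\,d\mu\Big)^{q-1}\Big]\lesssim u^b(L^\beta v^b)^{q-1}. \]
Since $|\mu|\le L^\beta$, it follows from \eqref{ros} and \eqref{k} that
\[ e_b\le\tfrac12uv^{q-1}e_{b-1}+CL^{\beta q}(uv^{q-1})^b,\qquad e_{b_0-1}\le L^{\beta q}, \]
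with $C$ independent of $b$, $L$, and $\mu$. By induction, $e_b\lesssim L^{\beta q}(uv^{q-1})^b$. For $b=b(L)$ we have $u^b\asymp L^{-\beta'}$ and $v^b\asymp L^{-\beta}$, which gives the lemma.
\end{proof}

We can now define the discretization. For large $N$, let $\mathscr X_N$ be the Banach space of analytic functions in $\re z>0$ with
\[ \|f\|_{\mathscr X_N}=\sup_{\re z>0}\,(1+|z|)^4e^{N\re z}|f(z)|<\infty. \]
By the Paley--Wiener theorem, such a function has the form $f(z)=\int_N^\infty\varphi(\xi)e^{-z\xi}\,d\xi$, where
\[ \varphi(\xi)=\frac1{2\pi}\int_\RR f(it)e^{it\xi}\,dt \]
vanishes for $\xi\le N$ and satisfies $|\varphi|+|\varphi'|\lesssim\|f\|_{\mathscr X_N}$. Fix a smooth function $\Theta$ supported on $[1/2,2]$ with $\sum_L\Theta(\xi/L)=1$ for $\xi\ge1$. Put $\varphi_L(\xi)=\varphi(\xi)\Theta(\xi/L)$, and let $f_L$ be its Laplace transform. Then $f=\sum_{L>N/2}f_L$ in $\re z>0$.

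Define numbers $c_L(m)\ge0$ by
\[ \sum_mc_L(m)m^{-s}=\prod_{b=b_0}^{b(L)}\Big(\frac1{\lambda_b}\sum_{\pp\in P_b}\pp^{-s}\Big)^k. \]
Then $\sum_mc_L(m)/m=1$. If $c_L(m)\ne0$, then $\log m\le2ke^{\lambda(b(L)+1)}\le L/4$. We replace $f_L$ by the Dirichlet polynomial
\[ F_L(s)=\sum_m\sum_\pp\frac{c_L(m)\log\pp}{\sqrt{m\pp}}\,\varphi_L(\log m\pp)\,(m\pp)^{-s}. \]
Only primes with $L/4\le\log\pp\le2L$ contribute to the inner sum, and none of them lies in a block $P_b$ with $b\le b(L)$.

\begin{lemma}\label{error}
For $f$ in $\mathscr X_N$, the series $R_Nf(z)=\sum_{L>N/2}\big(f_L(z)-F_L(1/2+z)\big)$ converges locally uniformly in $\re z>0$, and
\[ |R_Nf(z)|+|(R_Nf)'(z)|\le\varepsilon_N(1+|z|)e^{-N\re z}\|f\|_{\mathscr X_N}, \]
where $\varepsilon_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
With $h(\xi)=\varphi_L(\xi)e^{-z\xi}$ we have
\[ F_L(1/2+z)-f_L(z)=\sum_m\frac{c_L(m)}m\Big(\sum_\pp\frac{\log\pp}\pp\,h(\log\pp+\log m)-\int h(\xi+\log m)\,d\xi\Big). \]
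The prime number theorem gives $\sum_{\log\pp\le\xi}(\log\pp)/\pp=\xi+\text{const}+O(e^{-c\sqrt\xi})$. The function $h(\cdot+\log m)$ is supported on $[L/4,2L]$, and $|h'|\lesssim(1+|z|)e^{-N\re z}\|f\|_{\mathscr X_N}$. After an integration by parts, each bracket is therefore
\[ O\big(Le^{-c\sqrt L/2}(1+|z|)e^{-N\re z}\|f\|_{\mathscr X_N}\big). \]
Differentiation in $z$ replaces $h$ by $-\xi h$ and costs a factor $O(L)$. We sum over $m$ and over $L>N/2$.
\end{proof}

\begin{lemma}\label{norm}
Suppose that $f$ is in $\mathscr X_N$ and that
\begin{equation}\label{morrey}
\int_J|f'(x+it)|\,dt\lesssim(1+\dist(0,J))^{-4}(|J|/x)^\beta
\end{equation}
for all intervals $J$ and $0<x\le|J|\le1$. Then $\|F_L\|_p\lesssim L^{(\beta-\beta')/p}$, with a constant depending on $f$.
\end{lemma}

\begin{proof}
Define a Schwartz function $\Psi$ by $\int\Psi(\tau)e^{i\tau\xi}\,d\tau=-\Theta(\xi)e^\xi/\xi$. Then
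\[ f_L(it)=\int_\RR f'\big(1/L+i(t-\tau)\big)\Psi(L\tau)\,d\tau. \]
Cauchy's estimate gives $|f'(1/L+it)|\lesssim L$, so $|f_L(it)|\lesssim1$. Together with \eqref{morrey}, this shows that
\begin{equation}\label{frost}
L\int_J|f_L(it)|^2\,dt\lesssim L\int_J|f_L(it)|\,dt\lesssim(1+\dist(0,J))^{-4}(L|J|)^\beta
\end{equation}
for $1/L\le|J|\le1$.

Put $Q(t)=\sum_mc_L(m)\chi(m)m^{-1/2+it}$, so that $|Q|^2=\Pi_{b(L)}$. We substitute $\chi(n)$ for $n^{-s}$ in $F_L$ and express $\varphi_L$ by Fourier inversion. The result is $\sum_{l\in\mathbb Z}X_l$, where
\[ X_l=\sum_{L/4\le\log\pp\le2L}\chi(\pp)\frac{\log\pp}{\sqrt\pp}\,g_l(\log\pp),\qquad g_l(\xi)=\frac1{2\pi}\int_l^{l+1}f_L(it)Q(t)e^{it\xi}\,dt. \]
By Chebyshev's estimate, the sum of $(\log\pp)/\pp$ over $r\le\log\pp\le r+1$ is bounded. Applying Sobolev's inequality on unit intervals and Plancherel's identity to $e^{-il\xi}g_l(\xi)$, we obtain
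\[ \sum_{\log\pp\le2L}\frac{(\log\pp)^2}\pp|g_l(\log\pp)|^2\lesssim L\sum_{r\in\mathbb Z}\max_{[r,r+1]}|g_l|^2\lesssim L\int_l^{l+1}|f_L(it)|^2\,\Pi_{b(L)}(t)\,dt. \]
The variables $\chi(\pp)$ with $\log\pp\ge L/4$ are independent of $Q$. We apply Khinchin's inequality to them, and then use \eqref{frost} and Lemma~\ref{cascade}:
\[ \E|X_l|^p\lesssim\E\Big(L\int_l^{l+1}|f_L(it)|^2\,\Pi_{b(L)}(t)\,dt\Big)^q\lesssim(1+|l|)^{-2p}L^{\beta-\beta'}. \]
The lemma follows from the triangle inequality in $L^p$.
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{main}]
Fix an integer $r$ with $\beta(r-1)\ge5$, and put $f_0(z)=e^{-Nz}(1+z)^{-4}G(z)$. Then $\|f_0\|_{\mathscr X_N}\le4$. By Lemmas~\ref{G} and \ref{error}, the linear operator $f\mapsto(1-G)^rR_Nf$ has norm $O(\varepsilon_N)$ on $\mathscr X_N$. For large $N$, the equation
\[ f=f_0+(1-G)^rR_Nf \]
therefore has a solution with $\|f\|_{\mathscr X_N}\le8$. Differentiating the equation and using the same two lemmas, we get
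\[ |f'(z)|\le C_N(1+|z|)^{-4}(1+|G'(z)|). \]
Hence $f$ satisfies \eqref{morrey}, by Lemma~\ref{G}. By Lemma~\ref{norm}, the series $F=\sum_{L>N/2}F_L$ converges in $\Hp$, and
\[ F(1/2+z)=f(z)-R_Nf(z)=f_0(z)-\big(1-(1-G(z))^r\big)R_Nf(z). \]
Since $1-(1-G)^r$ is $G$ times a polynomial in $G$, we arrive at
\[ F(1/2+z)=G(z)e^{-Nz}\Big((1+z)^{-4}+O\big(\varepsilon_N(1+|z|)\big)\Big), \]
where the last factor is analytic. Thus $F$ vanishes on $S$, and $F$ is nontrivial when $N$ is large.
\end{proof}

The last formula gives slightly more than was claimed. By increasing $N$, we can arrange that $F$ has no zeros other than those of $S$ in any given bounded part of $\C_{1/2}^+$.

\section{The Blaschke condition for $p<2$}

For $p<2$ we have $\Ht\subset\Hp$, so every bounded Blaschke sequence is a zero sequence. Saksman and Seip \cite[Problem 2.3]{SaS} asked whether the Blaschke condition is necessary. Harper's theorem \cite[Theorem 1]{H} implies that
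\[ D_N(s)=N^{-1/2}\sum_{n\le N}n^{-s}\qquad\text{satisfies}\qquad\|D_N\|_p\to0\quad(p<2). \]
Allu and Mondal \cite{AM} used these polynomials to show that functions in $\Hp$ need not be locally in the Nevanlinna class. The same polynomials also produce too many zeros.

\begin{theorem}
For $1\le p<2$, there is a bounded zero sequence for $\Hp$ with $\sum_j(\sigma_j-1/2)=\infty$.
\end{theorem}

\begin{proof}
For nontrivial $F$ in $\Hp$, let $\Sigma(F)$ be the sum of $\re z$ over the zeros of $F(1/2+z)$ with $|z|<1/4$ and $\re z>0$. By Hurwitz's theorem, the set where $\Sigma(F)>K$ is open for every $K$. By Baire's theorem, it suffices to show that it is dense.

Let $P$ be a nonzero Dirichlet polynomial, and put $P_1(z)=(1/2-z)P(1/2+z)$. Choose a disc $U$ in $|z|<1/4$, of radius $\rho$ and centered on the imaginary axis, and a number $\alpha\ne0$, such that $|P_1/\alpha-1|<1/10$ on $U$. For $A>e$, set $F=P-\alpha AD_N$. Comparison with an integral shows that $(1/2-z)N^zD_N(1/2+z)\to1$ uniformly for $|z|\le1/4$. Hence, on $U$,
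\[ \alpha^{-1}(1/2-z)F(1/2+z)=P_1(z)/\alpha-AN^{-z}(1+o(1))\qquad(N\to\infty). \]
The zeros of $1-AN^{-z}$ are the points $(\log A+2\pi il)/\log N$ with $l$ in $\mathbb Z$. On the circles of radius $1/\log N$ about them, $|1-AN^{-z}|>1/4$ and $|AN^{-z}|\le e$. For large $N$, at least $(\rho/4)\log N$ of these circles lie in $U$, and by Rouch\'e's theorem each of them encloses a zero of $F(1/2+z)$. Thus $\Sigma(F)\ge\rho(\log A-1)/4$. We first choose $A$ so that this exceeds $K$, and then let $N\to\infty$, so that $\|F-P\|_p\to0$.
\end{proof}

Two questions are left open. We have not closed the gap of $(\log\log\log|t|)^2$ between Theorem~\ref{unb} and part (ii) of Theorem~\ref{sharp}. Also, Theorem~\ref{main} decides which power conditions are sufficient, but it does not describe the individual bounded zero sequences for $\Hp$. Such a description must involve the ordinates $t_j$: by \cite[Section 4]{S}, the sequence of Section 4 becomes a zero sequence when its points are moved vertically to the real axis.

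\begin{thebibliography}{99}

\bibitem{AM} V. Allu and D. K. Mondal, \emph{Local Nevanlinna embedding for Hardy space of Dirichlet series below critical exponent}, arXiv:2610.25002.

\bibitem{Ba} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Helson's problem for sums of a random multiplicative function}, Mathematika \textbf{62} (2016), 101--110.

\bibitem{Br} O. F. Brevig, \emph{Zeros of functions in Bergman-type Hilbert spaces of Dirichlet series}, Math. Scand. \textbf{119} (2016), 237--248.

\bibitem{C} L. Carleson, \emph{On a Class of Meromorphic Functions and Its Exceptional Sets}, Thesis, University of Uppsala, 1950.

\bibitem{CF} B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao, and Q. Zhou, \emph{The local embedding problem for Hardy spaces of Dirichlet series}, arXiv:2609.11560.

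\bibitem{CG} B. J. Cole and T. W. Gamelin, \emph{Representing measures and Hardy spaces for the infinite polydisk algebra}, Proc. London Math. Soc. \textbf{53} (1986), 112--142.

\bibitem{H} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020), e1.

\bibitem{HLS} H. Hedenmalm, P. Lindqvist, and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{M} M. P. Maletzki, \emph{Interpolating sequences for dual uniform algebras}, arXiv:2607.23796.

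\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, September 30, 2026, github.com/openai/math.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{SaS} E. Saksman and K. Seip, \emph{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016), 179--191.

\bibitem{S} K. Seip, \emph{Zeros of functions in Hilbert spaces of Dirichlet series}, Math. Z. \textbf{274} (2013), 1327--1339.

\bibitem{SS} H. S. Shapiro and A. L. Shields, \emph{On the zeros of functions with finite Dirichlet integral and some related function spaces}, Math. Z. \textbf{80} (1962), 217--229.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

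\end{thebibliography}
\end{document}
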